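\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pcd}{\mathrm P(\cc^d)}
\newcommand{\pcr}{\mathrm P(\cc^r)}
\newcommand{\PU}{\mathrm{PU}(r)}
\newcommand{\D}{\mathcal D_m}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\tJ}{\widetilde{\mathcal J}}
\newcommand{\St}{\mathcal S}
\newcommand{\chinv}{\chi_{\mathrm{inv}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
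\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Invariant measures of quantum trajectories: a short proof]
{A short proof of the classification of\\ invariant measures of quantum trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum trajectory is the Markov chain followed by the state of a repeatedly
measured quantum system. Benoist, Pellegrini and Szczepanek proved that, for an
irreducible measurement, its ergodic measures are indexed by the orbits of a
compact group attached to the dark subspaces. We give a short, self-contained
proof of their theorem under the same hypothesis.

The proof has two steps. First, maximizing purity over the closed semigroup
generated by the measurement produces a dark subspace that can be reached from
every state. Second, we lift the chain to orthonormal frames of dark subspaces,
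where the group appears as the stabilizer of a minimal set. A maximum principle
then gives the classification. No martingale and no convergence rate is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Model}
Let $\mu$ be a Borel measure on the complex $d\times d$ matrices, possibly of
infinite mass, with
\[
\int\|v\|^2\dd\mu(v)<\infty\qquad\text{and}\qquad\int v^*v\dd\mu(v)=\id .
\]
We write $\hat x\in\pcd$ for the line spanned by a unit vector $x$, and
$v\cdot\hat x$ for the line spanned by $vx\ne0$. The \emph{quantum trajectory}
defined by $\mu$ is the Markov chain on $\pcd$ with kernel
\[
\Pi f(\hat x)=\int f(v\cdot\hat x)\,\|vx\|^2\dd\mu(v).
\]
An \emph{invariant measure} is a Borel probability measure $\nu$ with
$\nu\Pi=\nu$. It is \emph{ergodic} if it is an extreme point of the set of
invariant measures. Throughout, $\mu$ is \emph{irreducible}: the only subspaces
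$E$ with $vE\subset E$ for $\mu$-almost every $v$ are $\{0\}$ and $\cc^d$.

Under an additional condition, called purification, the invariant measure is
unique \cite{BFPP}. Without it uniqueness can fail, and all the invariant
measures were determined by Benoist, Pellegrini and Szczepanek \cite{BPS}. The
three theorems of this introduction are due to them. Our contribution is a
simpler proof.

\subsection{The chain on dark subspaces}
The obstruction to purification was identified by Maassen and K\"ummerer
\cite{MK}.

\begin{definition*}
A subspace $D\neq\{0\}$ of $\cc^d$ is \emph{dark} if, for each $n\geq1$ and
$\mu^{\otimes n}$-almost every $(v_1,\dots,v_n)$, the restriction of
$v_n\cdots v_1$ to $D$ is a scalar multiple, possibly zero, of an isometry.
\end{definition*}

Lines are dark. Let $r$ be the largest dimension of a dark subspace and $\D$ the
set of dark subspaces of dimension $r$. We write $\pi_D$ for the orthogonal
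projector onto $D$ and give $\D$ the metric $\delta(D,D')=\|\pi_D-\pi_{D'}\|$.
The measurement induces on $\D$ the kernel
\[
Kf(D)=\int f(vD)\,\tfrac1r\tr(v\pi_Dv^*)\dd\mu(v).
\]

\begin{theorem}\label{thm:dark}
The kernel $K$ has exactly one invariant measure $\chinv$.
\end{theorem}

Convergence to $\chinv$ is also shown in \cite{BPS} to be exponentially fast. We
do not need this for the classification, and recover it afterwards in
Appendix~\ref{app:rate}.

\subsection{Frames and minimal families}
A \emph{frame} is a linear isometry $J\colon\cc^r\to\cc^d$, taken up to a phase,
whose range $\ran J$ belongs to $\D$. Let $\F$ be the space of frames. The
projective unitary group $\PU$ acts on $\F$ by $J\mapsto Ju$, simply transitively
on the frames with a given range. If $v\in\supp\mu$ and $vJ\ne0$, then $vJ$ is
proportional to a frame, which we denote by $v\cdot J$.

A \emph{family} $\J$ is a Borel map $\D\ni D\mapsto J_D\in\F$ with
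$\ran J_D=D$. Its group $G_\J$ is the closed subgroup of $\PU$ generated by the
elements $u_{v,D}$ defined by
\begin{equation}\label{eq:cocycle}
v\cdot J_D=J_{vD}\,u_{v,D},\qquad
v\in\supp\mu,\quad D\in\supp\chinv,\quad vD\ne\{0\}.
\end{equation}

\begin{definition*}
A family $\J$ is \emph{minimal} if, for every family $\tJ$, some conjugate of
$G_{\tJ}$ contains $G_\J$.
\end{definition*}

\subsection{The classification}
For $\hat x\in\pcr$, let $m_{\hat x,\J}$ be the law of $u\cdot\hat x$ when $u$
follows the Haar measure of $G_\J$. With $\Psi_\J(D,\hat z)=J_D\cdot\hat z$, put
\[
\nu_{\hat x,\J}=(\Psi_\J)_\star(\chinv\otimes m_{\hat x,\J}).
\]
The main theorem of \cite{BPS} is the following.

\begin{theorem}\label{thm:main}
Minimal families exist. If $\J$ is any one of them, the $\Pi$-ergodic measures
are exactly the measures $\nu_{\hat x,\J}$, $\hat x\in\pcr$, and the
$\Pi$-invariant measures are exactly the measures
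\begin{equation}\label{eq:mixture}
\int\nu_{\hat x,\J}\dd\lambda(\hat x)
=(\Psi_\J)_\star\Big(\chinv\otimes\int m_{\hat x,\J}\dd\lambda(\hat x)\Big),
\end{equation}
where $\lambda$ ranges over the probability measures on $\pcr$.
\end{theorem}

\begin{remark*}
Our conventions differ from those of \cite{BPS} in two ways, neither of which
weakens the theorem. First, in \cite{BPS} the $u_{v,D}$ are lifted to
$\mathrm{SU}(r)$. The resulting group projects onto $G_\J$, so it gives the same
measures, and a family that is minimal in that sense is minimal in ours. Second,
measurability of $\J$ is left implicit there. It is equivalent to measurability
of $\Psi_\J$, which the definition of $\nu_{\hat x,\J}$ requires, because a frame
is determined by its values at $r+1$ points of $\pcr$ in general position.
Testing minimality against Borel families only is a weaker hypothesis than testing
it against all families.
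\end{remark*}

\begin{theorem}\label{thm:unique}
Let $\J$ be minimal. Then $\nu_{\hat x,\J}=\nu_{\hat y,\J}$ if and only if
$\hat x\in G_\J\cdot\hat y$. In particular, $\Pi$ has a single invariant measure
if and only if $G_\J$ is transitive on $\pcr$, and this measure is then
$\int\mathrm{Unif}_{\mathrm P(D)}\dd\chinv(D)$.
\end{theorem}

The transitive groups are known from Lie theory. They are listed in
\cite[Section~6.3]{BPS}.

\subsection{Outline of the proof and relation to earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{BPS}. It uses a matrix-valued martingale, a maximum likelihood estimator,
exterior powers and Perron--Frobenius theory to obtain Theorem~\ref{thm:dark} and
to show that trajectories approach dark subspaces. It then develops a theory of
``smart'' families, uses it to determine the minimal sets, and concludes with a
theorem of Raugi \cite{Rau} on equicontinuous kernels. From that proof we keep
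the closed semigroup generated by $\supp\mu$, equicontinuity, and the use of
minimal sets. Our argument has three ingredients.

\smallskip
\emph{A maximum principle.} Invariant measures are determined by their values on
continuous harmonic functions, and the dynamics preserves the set where such a
function is maximal (Lemma~\ref{lem:harmonic}). So we only need to know where the
chain \emph{can} go, and never where it goes almost surely. This is a small part
of the standard theory of equicontinuous kernels \cite{Rau,BQ}, and we prove it
directly. For hidden Markov filters, unique ergodicity was derived from
equicontinuity and a rank-one matrix in a closed semigroup by Kochman and Reeds
\cite{KR}, following Kaijser \cite{Kai}.

\smallskip
\emph{An extremal matrix.} The range of an element of maximal purity in the
semigroup belongs to $\D$ and can be reached from everywhere
(Proposition~\ref{prop:extremal}). Theorem~\ref{thm:dark} follows at once. The
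existence of elements of rank $r$ is proved with martingales in \cite{BPS}, where
the invertible case is attributed to Kusuoka \cite{Kus}. The use of purity goes
back to \cite{MK}, and the equality case that detects darkness is the one used by
Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite[Section~2.3]{BAGG} in their proof
of purification. We apply it to a maximizer instead of a limit point of the
trajectory.

\smallskip
\emph{A lift to frames.} A minimal set of frames carries a single invariant
measure. We show that its stabilizer is the group of a minimal family, and that
the $\nu_{\hat x,\J}$ are all images of this one measure
(Proposition~\ref{prop:frames}). This adapts the classical description of ergodic
measures of compact group extensions, due to Keynes and Newton \cite{KN} and to
Zimmer \cite{Zim}. Compact groups play a similar part for products of independent
matrices \cite{GR,BQ}.

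\subsection{Organization}
Section~\ref{sec:harmonic} contains the maximum principle,
Section~\ref{sec:dark} the extremal matrix and Section~\ref{sec:frames} the lift
to frames. Theorems~\ref{thm:main} and~\ref{thm:unique} are deduced in
Section~\ref{sec:main}. These sections use only textbook facts. The appendices,
on mixed states and on the exponential rate, are not needed for the three
theorems above.

\section{Quantum trajectories, harmonic functions}\label{sec:harmonic}

We first place the chains on lines, on dark subspaces and on frames in a common
setting, so that one lemma applies to all three.

\subsection{Framework}
Consider the closed semigroup
\[
\Gamma=\overline{\{c\,v_n\cdots v_1:\ c\in\cc,\ n\geq0,\
v_1,\dots,v_n\in\supp\mu\}} .
\]
Mass at the zero matrix plays no role, so we discard it; $\mu$ is then
$\sigma$-finite. Let $\mu_n$ be the image of $\mu^{\otimes n}$ under
$(v_1,\dots,v_n)\mapsto v_n\cdots v_1$. It is carried by $\Gamma$, and
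$\int w^*w\dd\mu_n(w)=\id$.

The restriction of $w$ to $D$ is a multiple of an isometry exactly when
$\pi_Dw^*w\pi_D\in\rr\pi_D$. This condition is closed in $(w,D)$. Hence $D$ is
dark if and only if it holds for \emph{every} $w\in\Gamma$, and $\D$ and $\F$ are
compact. Since $\Gamma$ is a semigroup, $wD$ is either $\{0\}$ or an element of
$\D$ whenever $w\in\Gamma$ and $D\in\D$.

Let $\St_k$ be the set of density matrices on $\cc^d\otimes\cc^k$, with the trace
norm $\|\cdot\|_1$. Writing $w$ for $w\otimes\id$, put
\[
\tau(w,\rho)=\tr(w\rho w^*),\qquad
w\cdot\rho=\frac{w\rho w^*}{\tau(w,\rho)},\qquad
\Pi f(\rho)=\int f(v\cdot\rho)\,\tau(v,\rho)\dd\mu(v).
\]
Here $w\cdot\rho$ is defined only if $\tau(w,\rho)>0$, and terms of weight zero
are read as $0$.

Call $X\subset\St_k$ \emph{stable} if it is non-empty and closed, and
$w\cdot\rho\in X$ whenever $\rho\in X$, $w\in\Gamma$ and $\tau(w,\rho)>0$. It
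suffices to check this for $w\in\supp\mu$, because the matrices $w$ with
$wXw^*\subset\rr_+X$ form a closed semigroup containing the scalars. The kernel
$\Pi$ restricts to every stable set. A \emph{minimal set} is a stable set with no
proper stable subset. By compactness and Zorn's lemma, every stable set contains
one. A non-empty intersection of stable sets is stable, so a stable set that
meets a minimal set contains it.

We regard $\pcd$ and $\D$ as stable subsets of $\St_1$, through
$\hat x\mapsto xx^*$ and $D\mapsto\pi_D/r$. The restricted kernels are the
kernels $\Pi$ and $K$ of the introduction. We regard $\F$ as a stable subset of
$\St_r$ by sending $J$ to the projector onto $\sum_iJe_i\otimes e_i$, where
$(e_i)$ is the canonical basis of $\cc^r$. Then $w\cdot J$ is the frame
proportional to $wJ$. By darkness, $\tau(w,J)=\|wy\|^2$ for every $w\in\Gamma$
and every unit vector $y\in\ran J$. Therefore the continuous maps
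\begin{equation}\label{eq:maps}
J\mapsto\ran J,\qquad J\mapsto Ju\quad(u\in\PU),\qquad
J\mapsto J\cdot\hat x\quad(\hat x\in\pcr)
\end{equation}
preserve the weights $\tau$ and commute with the action of $\Gamma$. So they send
invariant measures to invariant measures. They also send minimal sets to minimal
sets, because images and non-empty preimages of stable sets are stable.

\subsection{The maximum principle}
A function $h$ on a stable set is \emph{harmonic} if it is real, continuous and
satisfies $\Pi h=h$.

\begin{lemma}\label{lem:harmonic}
Let $X\subset\St_k$ be stable.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every Lipschitz $f\colon X\to\rr$ there is a harmonic $h$ on $X$ such
that $\nu(f)=\nu(h)$ for all invariant measures $\nu$ on $X$.
\item The set where a harmonic function on $X$ attains its maximum is stable.
\item If any two stable subsets of $X$ meet, for instance if $X$ is minimal, then
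harmonic functions on $X$ are constant and $X$ carries exactly one invariant
measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $f$ to the cone $\rr_+X$ by $F(t\rho)=tf(\rho)$. For $A=s\rho$ and
$B=t\sigma$ in the cone, we have $|s-t|\le\|A-B\|_1$ and hence
$s\|\rho-\sigma\|_1\le2\|A-B\|_1$. So $F$ is Lipschitz with constant
$L=\|f\|_\infty+2\Lip(f)$. For every Hermitian $A$,
\begin{equation}\label{eq:trace}
\int\|wAw^*\|_1\dd\mu_n(w)\le\int\tr(w|A|w^*)\dd\mu_n(w)=\|A\|_1 .
\end{equation}
Thus all the functions $\Pi^nf(\rho)=\int F(w\rho w^*)\dd\mu_n(w)$ are
$L$-Lipschitz. By the Arzel\`a--Ascoli theorem, the averages
$f_n=\frac1n\sum_{j<n}\Pi^jf$ have a uniform limit point $h$. It is harmonic
because $\|\Pi f_n-f_n\|_\infty\le2\|f\|_\infty/n$. If $\nu$ is invariant, then
$\nu(f_n)=\nu(f)$ for all $n$, so $\nu(h)=\nu(f)$.

(ii) Let $h(\rho)=\max h$. The function
$v\mapsto(h(\rho)-h(v\cdot\rho))\,\tau(v,\rho)$ is continuous, non-negative and
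has $\mu$-integral zero. It therefore vanishes on $\supp\mu$.

(iii) By (ii), the sets where a harmonic function is maximal and minimal meet, so
the function is constant. By (i), two invariant measures then agree on Lipschitz
functions, and are equal. The proof of (i) also shows, by density, that $\Pi$
preserves continuity. Hence any weak limit point of
$\frac1n\sum_{j<n}\Pi^j(\rho,\cdot)$ is an invariant measure.
\end{proof}

\section{A reachable dark subspace, proof of Theorem~\ref{thm:dark}}
\label{sec:dark}

The next proposition is the only place where irreducibility is used.

\begin{proposition}\label{prop:extremal}
There are $D_0\in\D$ and $a_1,\dots,a_N\in\Gamma$ such that
\[
\ran a_i\subset D_0\quad\text{for all }i,\qquad\bigcap_i\ker a_i=\{0\}.
\]
For $D\in\D$, we have $a_iD=D_0$ whenever $a_iD\ne\{0\}$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Choose $a$ maximizing
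$\|b^*b\|_2$ on the compact set $\{b\in\Gamma:\tr b^*b=1\}$, and put $A=a^*a$ and
$c=\|A\|_2$. For $w\in\Gamma$, the matrix $A_w=(wa)^*(wa)$ satisfies
$\|A_w\|_2\le c\tr A_w$ by the choice of $a$. Since $\int A_w\dd\mu_n(w)=A$, the
Cauchy--Schwarz inequality gives
\[
c^2=\int\tr(AA_w)\dd\mu_n(w)\le c\int\|A_w\|_2\dd\mu_n(w)
\le c^2\int\tr A_w\dd\mu_n(w)=c^2 .
\]
So equality holds in Cauchy--Schwarz for $\mu_n$-almost every $w$, which means
$A_w=t_wA$ for a scalar $t_w$. In other words $\|wax\|^2=t_w\|ax\|^2$ for all
$x$. Hence $D_0=\ran a$ is dark.

The subspace $\bigcap_{w\in\Gamma}\ker(aw)$ is invariant under $\Gamma$ and is
contained in $\ker a\neq\cc^d$. By irreducibility it is $\{0\}$. Take
$a_1,\dots,a_N\in a\Gamma$ with the same linear span as $a\Gamma$. They have the
two displayed properties.

Let $D\in\D$. Some $a_i$ does not vanish on $D$, and by darkness any such $a_i$
maps $D$ injectively into $D_0$. As $\dim D_0\le r$, we get $D_0\in\D$ and
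$a_iD=D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dark}]
By Proposition~\ref{prop:extremal}, every stable subset of $\D$ contains $D_0$.
Apply Lemma~\ref{lem:harmonic}(iii).
\end{proof}

From now on $D_0$ and $a_1,\dots,a_N$ are fixed.

\section{Minimal sets of frames and minimal families}\label{sec:frames}

Let $M\subset\F$ be a minimal set. Let $\eta_M$ be its unique invariant measure
and
\[
H_M=\{u\in\PU:Mu=M\}
\]
its stabilizer. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item If $J\in M$ and $Ju\in M$, then $u\in H_M$, because the minimal sets $M$
and $Mu$ meet. In particular $H_M=\{u:Ju\in M\}$ is closed.
\item The map $J\mapsto Ju$ sends $\eta_M$ to $\eta_{Mu}$, by uniqueness. So
$\eta_M$ is invariant under $H_M$.
\item The map $J\mapsto\ran J$ sends $\eta_M$ to $\chinv$, by
Theorem~\ref{thm:dark}. The image of $M$ is thus a stable set of full measure. It
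contains $\supp\chinv$, and also $D_0$.
\end{enumerate}

We compare $H_M$ with the groups $G_\J$ in both directions. The first
construction is a variant of the smart families of \cite{BPS}: we move every dark
subspace to $D_0$, where they move a fixed one to the others.

\begin{lemma}\label{lem:upper}
For every minimal set $M\subset\F$ there is a family $\J$ with $G_\J\subset H_M$.
\end{lemma}

\begin{proof}
By (c), there is $J_0\in M$ with range $D_0$. For $D\in\D$, let $i(D)$ be the
first index $i$ with $a_iD\ne\{0\}$, and let $J_D$ be the unique frame with range
$D$ such that
\[
a_{i(D)}\cdot J_D=J_0 .
\]
On each of the Borel sets $\{D:i(D)=i\}$, the map $D\mapsto J_D$ has a closed
graph and a compact target, so it is continuous there. Hence it is a family.

We claim that $J_D\in M$ as soon as some $J\in M$ has range $D$. Indeed, write
$J=J_Du$. Then $J_0u=a_{i(D)}\cdot J\in M$, so $u\in H_M$ by (a), and
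$J_D=Ju^{-1}\in M$.

Now let $v$ and $D$ be as in \eqref{eq:cocycle}. By (c) and the claim,
$J_D\in M$. So $J_{vD}u_{v,D}=v\cdot J_D\in M$, and the claim gives
$J_{vD}\in M$. By (a), $u_{v,D}\in H_M$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\J$ be a family and $M_0\subset\F$ a minimal set. Some translate $M$ of
$M_0$ under $\PU$ satisfies
\begin{equation}\label{eq:ae}
J\in J_{\ran J}\,G_\J\qquad\text{for $\eta_M$-almost every }J .
\end{equation}
For this translate, $H_M\subset G_\J$.
\end{lemma}

\begin{proof}
Write $G=G_\J$ and $\eta=\eta_{M_0}$. Define a Borel map
$\theta\colon\F\to G\backslash\PU$ by $\theta(J_Du)=Gu$. By \eqref{eq:cocycle},
\[
\theta(v\cdot J)=\theta(J)\qquad\text{whenever }
\ran J\in\supp\chinv,\ v\in\supp\mu,\ vJ\neq0 .
\]
By (c), the condition on $\ran J$ holds $\eta$-almost everywhere. Let
$\varphi=\mathbf 1_B\circ\theta$ for a Borel set $B$. For every bounded Borel $f$
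we get
\[
\eta(\varphi\,\Pi f)=\eta(\Pi(\varphi f))=\eta(\varphi f).
\]
So the finite measure $\varphi\eta$ on $M_0$ is fixed by $\Pi$. By uniqueness it
is a multiple of $\eta$, which forces $\eta(\varphi)\in\{0,1\}$. As
$G\backslash\PU$ is compact and metrizable, $\theta$ is $\eta$-almost everywhere
equal to a single coset $Gg$. By (b), $M=M_0g^{-1}$ satisfies \eqref{eq:ae}.

Let $u\in H_M$. By (b) and \eqref{eq:ae}, there is a frame $J$ such that both $J$
and $Ju$ lie in $J_{\ran J}G$. Hence $u\in G$.
\end{proof}

\begin{proposition}\label{prop:frames}
Minimal families exist. For each minimal family $\J$ there is a minimal set
$M\subset\F$ such that $H_M=G_\J$ and $\eta_M$ is the law of $J_Du$, where $D$
and $u$ are independent, $D$ has law $\chinv$ and $u$ follows the Haar measure of
$G_\J$.
\end{proposition}

\begin{proof}
Fix a minimal set $M_0\subset\F$. Since $H_{M_0g}=g^{-1}H_{M_0}g$,
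Lemma~\ref{lem:lower} shows that the group of every family contains a conjugate
of $H_{M_0}$. So the family that Lemma~\ref{lem:upper} associates with $M_0$ is
minimal.

Let $\J$ be any minimal family, put $G=G_\J$, and take $M$ from
Lemma~\ref{lem:lower}. By Lemma~\ref{lem:upper} and the minimality of $\J$, there
is $Q\in\PU$ with
\[
Q^{-1}GQ\subset H_M\subset G .
\]
Conjugation by $Q$ is an isometry for a bi-invariant metric on $\PU$, and an
isometry of a compact metric space into itself is onto. Hence $H_M=G$. Write
$\mathrm du$ for the Haar probability measure of $G$. Using (b), then
\eqref{eq:ae} and (c), we obtain for every continuous $f$
\[
\eta_M(f)=\iint f(Ju)\dd u\dd\eta_M(J)=\iint f(J_Du)\dd u\dd\chinv(D).\qedhere
\]
\end{proof}

\section{Classification of invariant measures, proof of
Theorems~\ref{thm:main} and~\ref{thm:unique}}\label{sec:main}

Fix a minimal family $\J$, take $M$ from Proposition~\ref{prop:frames}, and write
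$\nu_{\hat x}=\nu_{\hat x,\J}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{First step: each $\nu_{\hat x}$ is ergodic.}
By Proposition~\ref{prop:frames}, $\nu_{\hat x}$ is the image of $\eta_M$ under
the map $J\mapsto J\cdot\hat x$ of \eqref{eq:maps}. It is therefore invariant,
depends continuously on $\hat x$, and is carried by the minimal set
$M\cdot\hat x$. If it is a proper convex combination of two invariant measures,
both are carried by $M\cdot\hat x$, so they are equal by
Lemma~\ref{lem:harmonic}(iii).

\smallskip\noindent
\textbf{Second step: every stable set $Y\subset\pcd$ contains some
$M\cdot\hat x$.}
Take $\hat y\in Y$ and $i$ with $a_iy\neq0$. The line $a_i\cdot\hat y\in Y$ lies
in $D_0$, which by (c) is the range of some $J_0\in M$. So this line is
$J_0\cdot\hat x$ for some $\hat x\in\pcr$. Thus $Y$ meets the minimal set
$M\cdot\hat x$, and therefore contains it.

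\smallskip\noindent
\textbf{Third step: there are no other invariant measures.}
The measures \eqref{eq:mixture} are invariant, and form a convex weakly compact
set because $\hat x\mapsto\nu_{\hat x}$ is continuous. Suppose that an invariant
measure $\nu$ lies outside this set. The Hahn--Banach theorem gives a real
continuous function $f$, which by density we may take Lipschitz, with
\[
\nu(f)>\max_{\hat x}\nu_{\hat x}(f).
\]
By Lemma~\ref{lem:harmonic}(i), the same inequality holds for a harmonic function
$h$ on $\pcd$. By Lemma~\ref{lem:harmonic}(ii) and the second step, $h$ equals
its maximum on some $M\cdot\hat x$. Then $\nu_{\hat x}(h)=\max h\geq\nu(h)$, a
contradiction.

Finally, let $\nu=\int\nu_{\hat x}\dd\lambda(\hat x)$ be ergodic. By extremality,
$\nu=\lambda(B)^{-1}\int_B\nu_{\hat x}\dd\lambda(\hat x)$ whenever
$\lambda(B)>0$. Taking for $B$ smaller and smaller balls around a point
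$\hat x\in\supp\lambda$ gives $\nu=\nu_{\hat x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The measure $\nu_{\hat x}$ depends only on the orbit of $\hat x$, by invariance
of Haar measure. Conversely, if $\nu_{\hat x}=\nu_{\hat y}$, then $M\cdot\hat x$
meets $M\cdot\hat y$, say $J\cdot\hat x=J'\cdot\hat y$ with $J,J'\in M$. Some
$a_i$ does not vanish on this line. Replacing $J$ and $J'$ by $a_i\cdot J$ and
$a_i\cdot J'$, we may assume that both have range $D_0$. Then $J'=Ju$ with
$u\in H_M=G_\J$ by (a), and $\hat x=u\cdot\hat y$.

The uniqueness criterion now follows from Theorem~\ref{thm:main}. Taking
$\lambda$ uniform in \eqref{eq:mixture} gives the stated measure.
\end{proof}

\appendix

\section{Mixed states}\label{app:mixed}

The same proof gives the classification on density matrices
\cite[Appendix~A]{BPS}. Keep $\J$ and $M$ as in Section~\ref{sec:main}. For a
density matrix $\sigma$ on $\cc^r$, let $\nu_\sigma$ be the law of
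$J_Du\sigma u^*J_D^*$, with $(D,u)$ as in Proposition~\ref{prop:frames}.

\begin{theorem}\label{thm:mixed}
The ergodic measures of $\Pi$ on $\St_1$ are the measures $\nu_\sigma$, and the
invariant measures are their mixtures $\int\nu_\sigma\dd\lambda(\sigma)$.
\end{theorem}

\begin{proof}
Like the maps \eqref{eq:maps}, the map $J\mapsto J\sigma J^*$ preserves weights
and commutes with $\Gamma$. It sends $\eta_M$ to $\nu_\sigma$. For $\rho\in\St_1$
there is $i$ with $\tau(a_i,\rho)>0$, and $a_i\cdot\rho$ has range in $D_0$, so
it equals $J_0\sigma J_0^*$ for some $\sigma$. The three steps of the proof of
Theorem~\ref{thm:main} now apply with $\sigma$ in place of $\hat x$.
\end{proof}

\section{Exponential convergence on dark subspaces}\label{app:rate}

We now recover the rate in \cite[Theorem~1.1]{BPS}. Let $W_1$ be the Wasserstein
distance on $(\D,\delta)$.

\begin{theorem}\label{thm:rate}
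There are an integer $p\geq1$ and constants $C>0$ and $0<\gamma<1$ such that, for
every probability measure $\chi$ on $\D$ and every $n\geq1$,
\[
W_1\Big(\frac1p\sum_{\ell=0}^{p-1}\chi K^{pn+\ell},\,\chinv\Big)\le C\gamma^n .
\]
\end{theorem}

We argue by quasi-compactness, a property established under purification in
\cite{BHP}. We use the theorem of Ionescu Tulcea and Marinescu \cite{ITM} in the
following form; see also \cite[Chapter~3]{Nor}. \emph{Let $T$ be a Markov kernel
on a compact metric space $Y$ that acts boundedly on the space $\Lip(Y)$ of
complex Lipschitz functions. Suppose that for some $n\geq1$, $\varepsilon<1$ and
$c>0$,
\[
\Lip(T^nf)\le\varepsilon\Lip(f)+c\|f\|_\infty\qquad\text{for all }f\in\Lip(Y).
\]
Then $T$ has finitely many eigenvalues $\zeta$ of modulus one on $\Lip(Y)$, and
there are bounded projections $P_\zeta$ onto their eigenspaces such that
$T^k-\sum_\zeta\zeta^kP_\zeta$ tends to zero exponentially fast in operator
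norm.}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
If $r=d$, then $\D$ is a point, so assume $r<d$. Let $s_1\geq\dots\geq s_d$ be
the singular values of $w$, and put
\[
\phi(w)=s_1^{2-1/r}s_{r+1}^{1/r},\qquad\varepsilon_n=\int\phi\dd\mu_n .
\]

\noindent\textbf{First step.} We show that for every stable $Y\subset\D$ and
every $f\in\Lip(Y)$,
\begin{equation}\label{eq:DF}
\Lip(K^nf)\le\varepsilon_n\Lip(f)+2\|f\|_\infty .
\end{equation}
Let $D,D'\in Y$ and $w\in\Gamma$, and put $t=\|w\pi_D\|$ and $t'=\|w\pi_{D'}\|$,
so that $t^2=\tau(w,D)$ and $t'^2=\tau(w,D')$. Suppose first that $tt'>0$, and
let $q=\id-\pi_{wD'}$. For subspaces of equal dimension,
$\delta(E,E')=\|(\id-\pi_{E'})\pi_E\|$. Since $qw\pi_{D'}=0$, this gives
\[
t\,\delta(wD,wD')=\|qw\pi_D\|=\|qw(\id-\pi_{D'})\pi_D\|\le\|qw\|\,\delta(D,D').
\]
Take an orthonormal basis of $D'$ and one more unit vector $y$. Their images
under $w$ have an exterior product of norm $t'^{\,r}\|qwy\|$, and this norm is at
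most $s_1^rs_{r+1}$. Together with $\|qw\|\le s_1$, this yields
$t'\|qw\|\le\phi(w)$. Hence $tt'\delta(wD,wD')\le\phi(w)\delta(D,D')$. As
$\min(t^2,t'^2)\le tt'$, we get
\[
|t^2f(wD)-t'^2f(wD')|\le\Lip(f)\,\phi(w)\,\delta(D,D')+\|f\|_\infty|t^2-t'^2|,
\]
which also holds when $tt'=0$. By \eqref{eq:trace},
$\int|t^2-t'^2|\dd\mu_n\le\frac1r\|\pi_D-\pi_{D'}\|_1\le2\delta(D,D')$.
Integrating gives \eqref{eq:DF}.

\smallskip\noindent\textbf{Second step.} We show that $\varepsilon_n<1$ for some
$n\geq1$. The function $g(\rho)=\phi(\rho^{1/2})$ is continuous on $\St_1$, and
$\varepsilon_n=d\,\Pi^ng(\id/d)$. It vanishes on states of rank at most $r$, so
by Theorem~\ref{thm:mixed} its integral against any invariant measure is zero.
Every limit point of $\frac1n\sum_{j=1}^n\Pi^j(\id/d,\cdot)$ is invariant. Hence
$\frac1n\sum_{j=1}^n\varepsilon_j\to0$. The quoted theorem therefore applies to
$K$ on every stable subset of $\D$.

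\smallskip\noindent\textbf{Third step.} Let $Kf=\zeta f$ with $f\in\Lip(\D)$ and
$|\zeta|=\|f\|_\infty=1$, and let $Y=\{|f|=1\}$. For $D\in Y$, the point
$\zeta f(D)$ of the unit circle is an average of the values $f(vD)$, which lie in
the unit disc. By strict convexity and continuity, $f(vD)=\zeta f(D)$ for all
$v\in\supp\mu$ with $vD\ne\{0\}$. So $Y$ is stable, and $K(f^k)=\zeta^kf^k$ on
$Y$ for all $k\geq1$. There are only finitely many such eigenvalues on $\Lip(Y)$,
so $\zeta$ is a root of unity.

Choose $p$ such that $\zeta^p=1$ for all eigenvalues $\zeta$ of modulus one on
$\Lip(\D)$. Then $\frac1p\sum_{\ell<p}K^{pn+\ell}$ converges to $P_1$
exponentially fast in operator norm. By Lemma~\ref{lem:harmonic}(iii), $P_1f$ is
a constant, and integrating against $\chinv$ shows that this constant is
$\chinv(f)$. Since $\delta\le1$, the theorem follows from
Kantorovich--Rubinstein duality.
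\end{proof}

\end{document}
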